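# Damping of large amplitude condensate oscillations by phonon pair creation at zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the large amplitude monopole oscillation of a trapped superfluid begins to decay at zero temperature. An inequality valid for arbitrary flows, vortices included, limits the damping in terms of the departure from scale invariance. It excludes the decay law predicted for Schwinger creation of vortex pairs. For a power-law equation of state, we obtain the Floquet multipliers of all phonon modes in closed form in the limit of large amplitude. The oscillation is unstable unless the gas is exactly scale invariant. In a quasi-2D Bose gas with coupling $g$, the quantum anomaly multiplies phonon numbers by up to $e^{g/4}$ per period. Summing over the modes gives a nonexponential damping law without adjustable constants, which shows up in the minimal radius of the cloud.

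---

An expanding universe creates particles from the vacuum, except when the field in question is conformally invariant [1]. Phonons in a trapped superfluid behave in the same way, with the radius of the cloud acting as the scale factor [2]. The conformal case is the two-dimensional (2D) Gross-Pitaevskii gas, whose monopole oscillation is an exact scaling motion [3] protected by a hidden symmetry [4]. Long-lived oscillations of this kind have been observed [5].

What damps them at zero temperature? Fedichev, Fischer and Recati [6] proposed that vortex-antivortex pairs are created in the supersonic part of the cloud, and predicted that the maximal radius decays as $(1+t/t_0)^{-1/10}$. Olshanii, Perrin and Lorent [7] showed that a quantum anomaly breaks the symmetry and shifts the frequency, but took their estimate of the lifetime from Ref. [6]. The parametric damping found by Kagan and Maksimov [8] requires the longitudinal modes of an elongated trap. Damping by bulk viscosity has been studied for Fermi gases in linear response [9].

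In the following, we first prove a nonlinear bound which rules out the law of Ref. [6]. We then solve the phonon dynamics at large amplitude for a general power-law equation of state. Finally, we sum the pair creation over all modes and obtain the damping law of the quasi-2D gas.

We set $\hbar=m=1$ and consider an isotropic trap in $d\ge2$ dimensions,

$$
i\partial_t\psi=\left[-\tfrac12\nabla^2+\tfrac12\omega_f^2x^2+\mu(\rho)\right]\psi,\qquad \mu\propto\rho^\gamma, \tag{1}
$$

with $\rho=|\psi|^2$ and repulsive interactions. The $N$ atoms start in the ground state of a trap of frequency $\omega_{\rm in}=1$, which is lowered to $\omega_f$ at $t=0$. We define

$$
\nu=\frac{d\gamma}{2},\qquad \epsilon=\nu-1,\qquad h=\frac{\epsilon}{2\nu},
$$

and assume $\nu>1/2$, so that $|h|<1/2$. Scale invariance means $\epsilon=0$. In a tightly confined quasi-2D gas, $\mu=g\rho$ with $g\simeq4\pi/\ln(1/\rho a_{2D}^2)$ [7,10]. To first order in $g$ this is a power law with $\epsilon=g/4\pi$.

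Let $T=\frac12\int|\nabla\psi|^2$ be the kinetic energy, $U=\int\rho\mu/(1+\gamma)$ the interaction energy, and $Q=\int x^2\rho$. The energy $E=T+U+\frac12\omega_f^2Q$ is conserved, and the virial theorem reads

$$
\tfrac12\ddot Q=2T+2\nu U-\omega_f^2Q. \tag{2}
$$

For any solution we define the radius by $Q=Q_0b^2$, with $b(0)=1$. The kinetic energy not contained in the dilation is

$$
T'=T-\tfrac12Q_0\dot b^2=\tfrac12\int\big|(\nabla-i\mathbf x\,\dot b/b)\psi\big|^2\ge0 .
$$

Next, let $\rho_*$ be the Thomas-Fermi (TF) profile with the same $N$ and $Q$ as $\rho$, so that $\mu(\rho_*)=\max(\mu_*-cx^2,0)$. Its interaction energy scales as $U_0b^{-2\nu}$. By convexity,

$$
U'=U-U_0b^{-2\nu}\ge\int\mu(\rho_*)(\rho-\rho_*)\ge\int(\mu_*-cx^2)(\rho-\rho_*)=0 .
$$

The sum $W=T'+U'$ is the energy of everything other than the scaling motion, including phonons and vortices:

$$
E=\tfrac12Q_0(\dot b^2+\omega_f^2b^2)+U_0b^{-2\nu}+W. \tag{3}
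$$

Equation (2) becomes $Q_0b(\ddot b+\omega_f^2b)=2T'+2\nu U$. Differentiating Eq. (3) therefore gives $\dot W=-2(\dot b/b)(T'+\nu U')$, or

$$
\frac{d}{dt}(b^2W)=-2\epsilon\,b\dot b\,U'. \tag{4}
$$

This is a form of the pseudoconformal law [11], with the TF energy subtracted. Since $0\le U'\le W$, we have $|d\ln(b^2W)|\le2|\epsilon|\,|d\ln b|$. Moreover, $b^2W$ can grow only during contraction if $\epsilon>0$, and only during expansion if $\epsilon<0$. Let $B$ be the ratio of the largest to the smallest radius. Throughout the first $n$ cycles,

$$
b^2W\le B^{2|\epsilon|n}\,W(0). \tag{5}
$$

No linearization has been made. The bound also holds for ensemble averages, because Eq. (2) is linear in the state and $Q^{-\nu}$ is convex. It does not even need a power law. If the pressure $P$ and energy density $e$ obey $0\le(d/2)P/e-1\le\epsilon$, the same steps give Eq. (5) with the subtraction omitted, $W=T'+U$.

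Reference [6] considers $N=10^4$, $g=1$ and $\omega_f=0.1$, for which its formula gives $\omega_ft_0\approx3$. The maximal radius would then fall by about 7% in one period. By Eq. (3), this requires $W\gtrsim0.13E$ at $b\approx9$, that is, $b^2W\gtrsim10E$. Equation (5) allows only $b^2W\lesssim1.5\,W(0)$. Here $W(0)<E$ even without the subtraction, and with it $W(0)$ is just the small quantum pressure correction to the TF energy. The predicted decay is thus excluded.

The reason is that energy given to vortices stays in the cloud and is returned to the radial motion during expansion. For $\epsilon=0$, Eq. (4) reproduces the exact absence of damping [4], which applies to nonlinear excitations as well as linear ones.

To find the actual damping, we pass to the TF limit, where $Q_0=2\nu U_0$. The scaling solution obeys $\ddot b+\omega_f^2b=b^{-1-2\nu}$ and oscillates between $1$ and $B$, with

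$$
\dot b^2=\frac{1-b^{-2\nu}}{\nu}\left[1-\frac{f(b)}{f(B)}\right],\qquad f(b)=\frac{b^2-1}{1-b^{-2\nu}}. \tag{6}
$$

For large amplitude, $B\simeq1/(\sqrt\nu\,\omega_f)$ and the period is $\pi/\omega_f$. In the comoving coordinate $\mathbf r=\mathbf x/b$, fluctuations $\phi$ of the phase and $\eta$ of the rescaled density have the Hamiltonian [2]

$$
H_2=\tfrac12\int d^dr\left[b^{-2}\rho_0(\nabla\phi)^2+b^{-2\nu}\mu'(\rho_0)\,\eta^2\right],
$$

where $\mu(\rho_0)=\mu_0-r^2/2$. This is the quadratic part of $W$ once the monopole mode, which is absorbed in $b$, is omitted.

Both terms are diagonalized by the eigenfunctions of $-\gamma(\mu_0-r^2/2)\nabla^2+\mathbf r\cdot\nabla$. These are polynomials [12], and their leading terms give the eigenvalues

$$
\lambda=2n_r+l+\gamma n_r(2n_r+2l+d-2), \tag{7}
$$

with radial and angular quantum numbers $n_r$ and $l$. Each mode $j$, of initial frequency $\omega_j=\sqrt{\lambda_j}>0$, is an independent oscillator,

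$$
\dot q=p/b^2,\qquad \dot p=-\lambda\,b^{-2\nu}q. \tag{8}
$$

Let $M_j$ be its transfer matrix over one period, starting at $b=1$. We write $\alpha_j,\beta_j$ for the corresponding Bogoliubov coefficients, and $\Delta_j=\frac12{\rm tr}M_j={\rm Re}\,\alpha_j$. Since $\det M=1$, we have $M^n=\mathsf U_{n-1}(\Delta)M-\mathsf U_{n-2}(\Delta)$, where $\mathsf U_n$ are the Chebyshev polynomials of the second kind. The energy created from the vacuum in $n$ periods is therefore

$$
W_n=\sum_j\omega_j\,|\beta_j|^2\,\mathsf U_{n-1}^2(\Delta_j). \tag{9}
$$

The zero-point energy is the same at each return to $b=1$ and drops out. A mode grows exponentially if $|\Delta_j|>1$.

We now compute $\Delta$ for $B\to\infty$. Let $(q_e,p_e)$ and $(q_o,p_o)$ be the solutions of Eq. (8) starting from $(1,0)$ and $(0,1)$. The contraction is the time reverse of the expansion, so $\Delta=q_ep_o+q_op_e=2q_ep_o-1$, evaluated at $b=B$.

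With $b$ as the independent variable, the coefficients in Eq. (8) are $1/(b^2\dot b)$ and $\lambda/(b^{2\nu}\dot b)$. The function $f$ is increasing, so for $b\le B/2$ the bracket in Eq. (6) stays away from zero and tends to one pointwise. The interval $b>B/2$ is crossed in a time $O(B)$, and contributes $O(B^{-1})$ and $O(B^{1-2\nu})$ to the integrals of the two coefficients. For $\nu>1/2$ the coefficients thus converge in $L^1$ to those of free expansion, and the solutions converge with them.

Perturbations of a freely expanding polytrope are known to lead to hypergeometric functions [13]. With $z=\sqrt\nu\,\dot b\in[0,1)$, we have $b^{-2\nu}=1-z^2$ and $p=\sqrt\nu\,(1-z^2)^{1/2+h}\,\partial_zq$, and Eq. (8) becomes

$$
(1-z^2)\,\partial_z^2q-(1+2h)\,z\,\partial_zq+(\kappa^2-h^2)\,q=0,\qquad \kappa=\sqrt{\lambda/\nu+h^2}. \tag{10}
$$

Setting $a_\pm=(h\pm\kappa)/2$, the two solutions are

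$$
q_e={}_2F_1(a_+,a_-;\tfrac12;z^2),\qquad
q_o=\frac{z}{\sqrt\nu}\,{}_2F_1(a_++\tfrac12,a_-+\tfrac12;\tfrac32;z^2).
$$

The connection formula at $z=1$ [14] gives

$$
q_e\to\frac{\sqrt\pi\,\Gamma(\frac12-h)}{\Gamma(\frac12-a_+)\Gamma(\frac12-a_-)},\qquad
p_o\to\frac{\sqrt\pi\,\Gamma(\frac12+h)}{\Gamma(\frac12+a_+)\Gamma(\frac12+a_-)}.
$$

By the reflection formula, $q_ep_o\to\cos\pi a_+\cos\pi a_-/\cos\pi h$. Hence, for every mode,

$$
\boxed{\ \lim_{B\to\infty}\Delta=\frac{\cos\pi\kappa}{\cos\pi h}\ } \tag{11}
$$

The modulus exceeds one precisely when $\kappa$ lies within $|h|$ of a positive integer $k$. Squaring this condition gives the instability windows

$$
|\lambda-\nu k^2|<|\epsilon|\,k. \tag{12}
$$

As a check, the dipole mode ($\lambda=1$) and the monopole mode ($\lambda=2+2\nu$) lie exactly on the edges of the windows $k=1$ and $k=2$. This is required by Kohn's theorem and by time translation invariance.

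The surface modes, $n_r=0$, realize every positive integer $\lambda$, and every window with $2|\epsilon|k>1$ contains an integer. *For any $\epsilon\ne0$, the oscillation is therefore linearly unstable at all sufficiently large amplitudes.* The phonon number of an unstable mode is multiplied asymptotically by $(|\Delta|+\sqrt{\Delta^2-1})^2$ per period. According to Eq. (11), the supremum of this factor is

$$
G=\frac{1+\sin\pi|h|}{1-\sin\pi|h|}, \tag{13}
$$

and it is approached by taking $l$ nearest to $\nu k^2$ with $k$ large. For small $\epsilon$, $\ln G\simeq\pi|\epsilon|$, which equals $g/4$ in the quasi-2D gas. The exponent $2|\epsilon|\ln B$ in the nonlinear bound (5) thus has the optimal dependence on $\epsilon$, and exceeds $\ln G$ only by the factor $(2/\pi)\ln B$.

The energy (9) is dominated by modes whose frequency grows with $B$, and these need a separate treatment. As in the theory of preheating [15], each period acts on them as a single scattering event. With $d\tau=dt/b^2$ and $u=1/b$, Eq. (8) reads $q''+\Omega^2q=0$, where $\Omega=\omega_ju^\epsilon$ and primes now denote $\tau$ derivatives.

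Near maximal expansion, Eq. (6) reduces to $\nu u'^2=1-(Bu)^{-2}$. Its solution is $u=\sqrt{1+y^2}/B$, with $y=B\tau/\sqrt\nu$. The mode equation then becomes independent of $B$:

$$
\partial_y^2q+s^2(1+y^2)^\epsilon q=0,\qquad s=\sqrt\nu\,\omega_jB^{-\nu}. \tag{14}
$$

We call its Bogoliubov coefficients $\alpha(s)$ and $\beta(s)$. For $\nu=2$, Eq. (14) is the mode equation of Schwinger's problem, with $|\beta|^2=e^{-\pi s}$.

The rest of the period is adiabatic. To see this, use the exact equations for the positive and negative frequency amplitudes,

$$
\alpha'=\frac{\Omega'}{2\Omega}e^{2i\Phi}\beta,\qquad \beta'=\frac{\Omega'}{2\Omega}e^{-2i\Phi}\alpha,\qquad\Phi'=\Omega. \tag{15}
$$

Here $\Omega'/\Omega^2=\epsilon u'/(\omega_ju^\nu)$ and $|u'|\le\nu^{-1/2}$. One integration by parts shows that the mixing generated in the region $u>u_1$ is $O(|\epsilon|/\omega_ju_1^\nu)$. We choose $u_1=Y/B$, and let first $B$ and then $Y$ tend to infinity. At fixed $s$ this gives

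$$
|\beta_j|\to|\beta(s)|,\qquad \Delta_j=|\alpha(s)|\cos[\omega_jS+\chi(s)]+o(1). \tag{16}
$$

The phase $\chi$ is continuous, and $S=\oint u^\epsilon d\tau\to\pi/\sqrt\nu$.

To take this limit inside the sum (9), we need the uniform estimate

$$
|\beta_j|\le C|\epsilon|\min(1,s^{-2}), \tag{17}
$$

where $C$ is independent of $j$ and $B$ and stays bounded as $\epsilon\to0$. For $s>1$, it follows from two integrations by parts over the whole period. The first boundary term vanishes because $u'=0$ at $b=1$.

For $s\le1$, choose $u_1=\omega_j^{-1/\nu}$, so that the outer mixing is $O(\epsilon)$. With $\tau$ measured in units of $u_1$, the inner region has bounded length and squared frequency $(u/u_1)^{2\epsilon}$. Since $2\epsilon>-1$, this differs from unity by $O(\epsilon)$ in $L^1$. The inner mixing is then also $O(\epsilon)$.

It remains to count the modes, which we do for $d=2$. Put $(n_1,n_2)=(n_r,n_r+l)$ or $(n_r+l,n_r)$, according to the sign of the angular momentum. With $\sigma=1/2\nu$, Eq. (7) factorizes:

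$$
(n_1+\sigma)(n_2+\sigma)=\sigma\lambda+\sigma^2 .
$$

By Dirichlet's hyperbola method, the number of pairs whose product is at most $X$ is

$$
2\sum_{n_1+\sigma\le\sqrt X}\frac{X}{n_1+\sigma}-X+O(\sqrt X)=X\ln X+c_1X+O(\sqrt X),
$$

with a constant $c_1$. A frequency interval of fixed length $\delta\omega$ around $\omega$ thus contains $(2/\nu)\,\omega\ln\omega\,\delta\omega+O(\omega)$ modes. To leading order in the logarithm, the phase in Eq. (16) is consequently uniformly distributed.

The phase average can be done exactly. We use $\mathsf U_n^2-\mathsf U_{n-1}^2=\mathsf U_{2n}$ and the generating function

$$
\sum_{n\ge0}\mathsf U_{2n}(\Delta)\,w^n=\frac{1+w}{(1+w)^2-4w\Delta^2}.
$$

For $\Delta=|\alpha|\cos\varphi$, its average over $\varphi$ is $[(1+w)^2-4w|\alpha|^2]^{-1/2}$. This generates the Legendre polynomials $P_n(2|\alpha|^2-1)=P_n(1+2|\beta|^2)$. Inserting the density of modes into Eq. (9), with $\ln\omega\simeq\nu\ln B$, we find the energy lost in period $n+1$:

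$$
\boxed{\ W_{n+1}-W_n\simeq\frac{2B^{3\nu}\ln B}{\nu^{3/2}}\int_0^\infty ds\,s^2\,|\beta(s)|^2\,P_n\big(1+2|\beta(s)|^2\big)\ } \tag{18}
$$

The ratio of the two sides tends to one as $B\to\infty$ at fixed $n$ and $\epsilon\neq0$.

For small $\epsilon$, the first iteration of Eq. (15) gives

$$
|\beta(s)|=\left|\frac\epsilon2\int_{-\infty}^{\infty}\frac{y\,e^{-2isy}}{1+y^2}\,dy\right|=\frac{\pi|\epsilon|}{2}\,e^{-2s}. \tag{19}
$$

We insert $P_n(1+2|\beta|^2)=\sum_k\binom nk\binom{n+k}k|\beta|^{2k}$ into Eq. (18) and use $\int_0^\infty s^2e^{-4(k+1)s}ds=1/[32(k+1)^3]$. Summing over the periods, and letting $\epsilon\to0$ at fixed $\zeta=\pi|\epsilon|n$, as Eq. (17) permits, we obtain

$$
W_n\simeq\frac{\pi^2\epsilon^2}{64}B^{3\nu}\ln B\;nF(\zeta),\qquad
F(\zeta)=\sum_{k=0}^\infty\frac{(\zeta/2)^{2k}}{(k!)^2(2k+1)(k+1)^3}. \tag{20}
$$

Here $F(0)=1$. For large $\zeta$ the terms near $k=\zeta/2$ dominate, and $F\simeq8e^\zeta/(\sqrt{2\pi}\,\zeta^{9/2})$. The loss is first spontaneous and linear in time, and later stimulated, with the exponent given by Eq. (13).

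The envelope follows from energy conservation. At the inner turning point, Eq. (3) gives $b_{\min}=1+W_n/(2\nu U_0)$ to first order in $W_n$, for $\omega_f\ll1$. In the weakly interacting quasi-2D gas, $U_0=N\mu_0/3$ and $\mu_0=\sqrt{gN/\pi}$. After $n=\omega_ft/\pi$ periods, we therefore have

$$
\boxed{\ b_{\min}(n)-1\simeq\frac{3\sqrt\pi}{2048}\left(\frac gN\right)^{3/2}B^{3\nu}\ln B\;\,n\,F\!\left(\frac{gn}{4}\right)\ } \tag{21}
$$

At maximal expansion the same phonons carry an energy smaller by a factor of order $B^{-1-\nu}$, so the outer turning point hardly moves. The damping appears as a progressive failure of the cloud to recompress.

Equation (21) is an asymptotic result for the model (1). The limits are taken in the order of large $N$, large $B$, and weak coupling. For a real gas we estimate that it requires $\epsilon\ln B\ll1$ for the power law, $B\gg n$ for the phase average, and $B^3\ll\mu_0$ for the surface modes to be hydrodynamic. The confinement correction to the equation of state [16] must also be small compared with the anomaly.

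At moderate $B$ one should use the discrete sum (9). The parameters of Ref. [6] lie outside the asymptotic range, and for them Eq. (21) indicates only an order of magnitude, $b_{\min}-1\sim10^{-5}$ after one period. The law ceases to apply when the phonons become numerous enough to interact or to detune the resonances. We have not solved that later stage, in which vortices may well appear, but Eq. (5) continues to hold there.

In summary, the zero temperature damping of a strongly oscillating 2D condensate is controlled by the breaking of scale invariance. It begins with the creation of phonon pairs at maximal expansion, where the flow is momentarily at rest. Its signatures are a rising minimal radius at nearly constant maximal radius, and a growth of selected modes by up to $e^{g/4}$ per period.

The instability is much stronger away from scale invariance. A pancake which stays in the TF regime along its axis has $\nu=2/3$, and Eq. (13) gives $G=3+2\sqrt2$. For a spherical 3D condensate, $\nu=3/2$, and the windows (12) are bounded by the pentagonal numbers, $k(3k-1)/2<\lambda<k(3k+1)/2$. In that case $G=3$, and the lowest mode inside a window is the surface wave with $l=6$.

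---

[1] L. Parker, Phys. Rev. **183**, 1057 (1969).

[2] P. O. Fedichev and U. R. Fischer, Phys. Rev. A **69**, 033602 (2004).

[3] Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **54**, R1753 (1996); Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996).

[4] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[5] F. Chevy *et al.*, Phys. Rev. Lett. **88**, 250402 (2002); R. Saint-Jalm *et al.*, Phys. Rev. X **9**, 021035 (2019).

[6] P. O. Fedichev, U. R. Fischer, and A. Recati, Phys. Rev. A **68**, 011602(R) (2003); cond-mat/0301397.

[7] M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. **105**, 095302 (2010).

[8] Yu. Kagan and L. A. Maksimov, Phys. Rev. A **64**, 053610 (2001); cond-mat/0212377. See also S. Robertson, F. Michel, and R. Parentani, arXiv:1802.00739.

[9] E. Taylor and M. Randeria, arXiv:1205.1525; C. Chafin and T. Schäfer, arXiv:1308.2004.

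[10] D. S. Petrov, M. Holzmann, and G. V. Shlyapnikov, Phys. Rev. Lett. **84**, 2551 (2000).

[11] J. Ginibre and G. Velo, J. Funct. Anal. **32**, 33 (1979); J. Dolbeault and G. Rein, arXiv:math/9910041.

[12] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); H. Heiselberg, Phys. Rev. Lett. **93**, 040402 (2004).

[13] I. B. Bernstein and D. L. Book, Astrophys. J. **225**, 633 (1978); D. L. Book, NRL Memorandum Report 3852 (1978).

[14] *NIST Digital Library of Mathematical Functions*, §§15.4(ii) and 15.8.

[15] L. Kofman, A. Linde, and A. A. Starobinsky, Phys. Rev. D **56**, 3258 (1997).

[16] K. Merloti, R. Dubessy, L. Longchambon, M. Olshanii, and H. Perrin, arXiv:1311.1028.
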